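\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\cinv{^{\langle-1\rangle}}
\newcommand\Cc{{\mathcal C}}

\begin{document}

\title[A resolvent proof of twisted multiplicativity]
{A resolvent proof of the twisted multiplicativity of the S--transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dykema's formula for the S--transform of a product of two free random variables
over a unital Banach algebra is deduced directly from the definition of freeness,
by means of one factorization and a geometric series.
No cumulants, partitions or operator models are used.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

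Let $A$ be a unital complex Banach algebra, let $B$ be a closed subalgebra
containing the unit, and let $E:A\to B$ be a bounded projection that is a
$B$--bimodule map.
One calls $(A,E)$ a $B$--valued Banach noncommutative probability space.
An element of $\ker E$ is said to be {\em centered}.
Subalgebras $A_1$ and $A_2$ containing $B$ are {\em free} if
$E(a_1\cdots a_n)=0$ whenever $n\ge1$ and the $a_j$ are centered elements taken
alternately from $A_1$ and $A_2$.
Elements $x$ and $y$ are free if the algebras generated by $B\cup\{x\}$ and by
$B\cup\{y\}$ are free.

For scalar $B$, Voiculescu~\cite{V87} introduced the S--transform and proved that
$S_{xy}=S_xS_y$ for free $x$ and $y$ with nonzero expectations.
Haagerup~\cite{H} gave two further proofs, one on Fock space and one with
resolvents in a Banach algebra.
Aagaard~\cite{Aa} extended the second of these to commutative $B$.
Dykema, starting from the first, found and proved the formula for general $B$.
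In it, $S_a$ is a $B$--valued analytic function near $0\in B$, whose definition
is recalled in~\S\ref{sec:def}.

\begin{thm}[Dykema~\cite{D1}]\label{thm:main}
Suppose $x$ and $y$ are free in a $B$--valued Banach noncommutative probability
space $(A,E)$, and that $E(x)$ and $E(y)$ are invertible in $B$.
Then, for all $b$ in a neighborhood of $0$ in $B$,
\begin{equation}\label{eq:main}
S_{xy}(b)=S_y(b)\,S_x\big(S_y(b)^{-1}bS_y(b)\big).
\end{equation}
\end{thm}

The formula has since been reproved by Dykema~\cite{D2} for multilinear function
series, by Skoufranis~\cite[\S6]{Sk} in his work on bi--freeness, by
Ebrahimi-Fard and Gilliers~\cite{EG} using operads, and by Ebrahimi-Fard and
Ringeard~\cite{ER} using binary trees.
The shortest earlier proof known to us is Speicher's~\cite{Sp}.
It starts from the theory of operator--valued free cumulants and expresses the
S--transform through the cumulant series.
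It then uses the vanishing of mixed cumulants to obtain four functional equations
for three mixed moment series, and solves them.

The proof below needs only the definition of freeness.
Fix a small invertible $b\in B$, and think of $z\in A$ as normalized when
\[
E\big((1-b(z-1))^{-1}\big)=1.
\]
We show that $S_a(b)$ is the factor $s$ for which $sa$ is normalized, and that a
product of two free normalized elements is normalized.
The twist in~\eqref{eq:main} then comes from writing
\[
gf\,xy=(g\,fx\,g^{-1})(gy)\qquad(f,g\in B).
\]

The device of factoring a resolvent so that its expansion consists of alternating
products of centered resolvents is Haagerup's~\cite[\S3]{H}.
His argument and Aagaard's~\cite{Aa} are the closest to ours; in particular, the
case $c=0$ of Proposition~\ref{prop:key} is, after a change of variables,
Aagaard's computation for the R--transform.
What is added here is the normalization in Lemma~\ref{lem:norm} and the
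conjugation just displayed.
Together they make Haagerup's device work for products with no commutativity
assumption on $B$.

In~\S\ref{sec:def} we construct the S--transform and characterize it as a
normalizing factor.
In~\S\ref{sec:tmult} we give the factorization and prove Theorem~\ref{thm:main}.
In~\S\ref{sec:R}, which is not needed for the theorem, the same factorization
yields the additivity of the R--transform.

\section{The S--transform as a normalizing factor}\label{sec:def}

Analytic means complex Fr\'echet differentiable.
We use the inverse function theorem in the following form:
if $F$ is a $B$--valued analytic function near $0\in B$, with $F(0)=0$, whose
derivative at $0$ has a bounded inverse, then $F$ restricts to a bijection
between open neighborhoods of $0$, with analytic inverse $F\cinv$.

\begin{lemma}\label{lem:inv}
A $B$--valued analytic function $F$ near $0\in B$ that vanishes at all
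sufficiently small invertible elements vanishes near $0$.
\end{lemma}
\begin{proof}
Take $\epsilon>0$ small and $\|b\|<\epsilon$.
The function $\lambda\mapsto F(b+\lambda1)$ is holomorphic for
$|\lambda|<\epsilon$.
It vanishes for $\|b\|<|\lambda|<\epsilon$, where $b+\lambda1$ is invertible,
and hence also at $\lambda=0$.
\end{proof}

For any $a\in A$, and for $u\in B$ with $\|u\|\,\|a\|<1$, put
\[
\Phi_a(u)=E\big(a(1-ua)^{-1}\big),\qquad
\Psi_a(u)=E\big((1-ua)^{-1}\big)-1=u\,\Phi_a(u).
\]
Suppose $E(a)$ is invertible.
The derivative of $\Psi_a$ at $0$ is $h\mapsto hE(a)$, so $\Psi_a$ restricts to a
bijection $U\to V$ of neighborhoods of $0$, with analytic inverse $\Psi_a\cinv$.

\begin{defi}[\cite{D1}]
The {\em S--transform} of $a$ is the analytic function $S_a$ near $0\in B$
such that
\begin{equation}\label{eq:S}
\Psi_a\cinv(b)=(1+b)^{-1}b\,S_a(b).
\end{equation}
\end{defi}

Such a function exists: with $u=\Psi_a\cinv(b)$ we have $b=u\Phi_a(u)$, and
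$\Phi_a(u)$ is close to $E(a)$, so we may take $S_a(b)=(1+b)\Phi_a(u)^{-1}$.
Its germ is unique by Lemma~\ref{lem:inv}, and $S_a(0)=E(a)^{-1}$.

\begin{lemma}\label{lem:norm}
Let $E(a)$ be invertible and let $M>0$.
For all sufficiently small invertible $b\in B$ and all $s\in B$ with $\|s\|\le M$,
\[
S_a(b)=s\quad\Longleftrightarrow\quad\Psi_{sa-1}(b)=0.
\]
\end{lemma}
\begin{proof}
Put $u=(1+b)^{-1}bs$.
If $b$ is small, in terms of $a$ and $M$ only, then $b\in V$, $u\in U$ and
$\|b\|\,\|sa-1\|<1$.
Inverting the identity $1-b(sa-1)=(1+b)(1-ua)$ and applying $E$ gives
\[
1+\Psi_{sa-1}(b)=(1+\Psi_a(u))(1+b)^{-1}.
\]
So $\Psi_{sa-1}(b)=0$ if and only if $\Psi_a(u)=b$, that is, $u=\Psi_a\cinv(b)$.
By~\eqref{eq:S} and the invertibility of $b$, this means $s=S_a(b)$.
\end{proof}

\section{Twisted multiplicativity from a factorization}\label{sec:tmult}

Let $x$ and $y$ be free, and let $A_1$ and $A_2$ be the closed algebras generated
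by $B\cup\{x\}$ and by $B\cup\{y\}$.
These are still free, because if $a_n\to a$ and $a$ is centered, then the centered
elements $a_n-E(a_n)$ also converge to $a$.
Only the case $c=1$ of the next proposition is needed for the theorem.

\begin{prop}\label{prop:key}
Let $c\in\{0,1\}$ and $M\ge1$.
Let $p\in A_1$ and $q\in A_2$ have norm at most $M$, and let $b\in B$ be
invertible with $\|b\|\le1/(10M^2)$.
If $\Psi_p(b)=\Psi_q(b)=0$, then $\Psi_{p+q+cpq}(b)=0$.
\end{prop}
\begin{proof}
Put
\[
\xi=(1-bp)^{-1}-1,\qquad \eta=(1-bq)^{-1}-1,\qquad \zeta=(b+c)q(1-bq)^{-1}.
\]
Then $\xi\in A_1$ and $\eta,\zeta\in A_2$.
By hypothesis $\xi$ and $\eta$ are centered.
So is $\zeta$, since $E(\zeta)=(b+c)\Phi_q(b)$ and $b\,\Phi_q(b)=\Psi_q(b)=0$.
As $(1-bp)\xi=bp$ and $\zeta(1-bq)=(b+c)q$, we have
\begin{equation}\label{eq:fact}
\begin{aligned}
(1-bp)(1-\xi\zeta)(1-bq)&=(1-bp)(1-bq)-bp(b+c)q\\
&=1-b(p+q+cpq).
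\end{aligned}
\end{equation}
The bound on $b$ gives $\|b\|\,\|p+q+cpq\|<1$, as well as $\|\xi\|\le1/(9M)$ and
$\|\zeta\|\le3M$.
We may therefore invert~\eqref{eq:fact} to get the norm convergent expansion
\[
\big(1-b(p+q+cpq)\big)^{-1}=\sum_{n=0}^\infty(1+\eta)(\xi\zeta)^n(1+\xi).
\]
When the right side is multiplied out, one term is $1$ and every other term is an
alternating product of centered elements of $A_1$ and $A_2$.
By freeness, its expectation is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Freeness gives $E\big((x-E(x))(y-E(y))\big)=0$.
Thus $E(xy)=E(x)E(y)$ is invertible and $S_{xy}$ is defined.
Both sides of~\eqref{eq:main} are analytic near $0$, so by Lemma~\ref{lem:inv}
we need only consider small invertible $b$.
Put
\[
g=S_y(b),\qquad b'=g^{-1}bg,\qquad f=S_x(b'),
\]
and
\[
p=g(fx-1)g^{-1}\in A_1,\qquad q=gy-1\in A_2.
\]
The element $b'$ is invertible.
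As $b\to0$, we have $g\to E(y)^{-1}$, $b'\to0$ and $f\to E(x)^{-1}$.
Hence $f$, $g$, $gf$, $p$ and $q$ stay bounded by a fixed $M\ge1$, and
Lemma~\ref{lem:norm} and Proposition~\ref{prop:key} apply once $b$ is small enough.

By Lemma~\ref{lem:norm}, $\Psi_q(b)=0$ and $\Psi_{fx-1}(b')=0$.
Since $bp=g\,b'(fx-1)\,g^{-1}$, also
\[
\Psi_p(b)=g\,\Psi_{fx-1}(b')\,g^{-1}=0.
\]
Now
\[
p+q+pq=(1+p)(1+q)-1=gf\,xy-1,
\]
so Proposition~\ref{prop:key} gives $\Psi_{gfxy-1}(b)=0$.
By Lemma~\ref{lem:norm}, $S_{xy}(b)=gf$, which is~\eqref{eq:main}.
\end{proof}

\begin{remark}
The argument carries over to the formal version of~\eqref{eq:main} over an
arbitrary unital algebra $B$, which is the version treated in~\cite{D2}
and~\cite{Sp}.
Work with series of multilinear maps $B^n\to A$, with the product and composition
of~\cite{D2}.
Apply $E$ termwise and take $b$ to be the identity series $I$.
Geometric series converge degree by degree, so the norm bounds and
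Lemma~\ref{lem:inv} are not needed.
Invertibility of $b$ was used only to cancel $b$ on the left, and $I\cdot F=0$
implies $F=0$, as one sees by setting the first argument equal to $1$.
The relation $\Psi_{fx-1}(b')=0$ is obtained by composing the corresponding
relation for $b=I$ with the series $b'=g^{-1}Ig$.
\end{remark}

\section{Additivity of the R--transform by the same method}\label{sec:R}

For comparison, we record the additive case, where the proof is essentially that
of~\cite{H} and~\cite{Aa}.
For $a\in A$, the function
\[
\Cc_a(u)=E\big((1-ua)^{-1}\big)u=u+u\Phi_a(u)u
\]
has the identity as its derivative at $0$.
The {\em R--transform} of $a$ is the analytic function $R_a$ near $0$ such that
\[
\Cc_a\cinv(b)=(1+bR_a(b))^{-1}b.
\]
It is given by $R_a(b)=(1+\Phi_a(u)u)^{-1}\Phi_a(u)$ with $u=\Cc_a\cinv(b)$, and
its germ is unique by Lemma~\ref{lem:inv}.

\begin{thm}[Voiculescu~\cite{V95}]
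If $x$ and $y$ are free in $(A,E)$, then $R_{x+y}=R_x+R_y$ near $0$.
\end{thm}
\begin{proof}
Let $a\in A$, let $r$ range over a bounded subset of $B$, and let $b$ be small and
invertible.
With $u=(1+br)^{-1}b$ we have $1-b(a-r)=(1+br)(1-ua)$, and so
$(1+\Psi_{a-r}(b))b=\Cc_a(u)$.
It follows, as in Lemma~\ref{lem:norm}, that
\[
R_a(b)=r\quad\Longleftrightarrow\quad\Psi_{a-r}(b)=0.
\]
Apply Proposition~\ref{prop:key} with $c=0$, $p=x-R_x(b)$ and $q=y-R_y(b)$.
This gives $R_{x+y}(b)=R_x(b)+R_y(b)$ for small invertible $b$, and
Lemma~\ref{lem:inv} completes the proof.
\end{proof}

\end{document}
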